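# Weak error for stable driven SDEs: a short proof of the expansion of the densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konakov and Menozzi expanded, in powers of the time step, the difference between the density of an SDE driven by a symmetric $\alpha$-stable process and that of its Euler scheme. We give a short self-contained proof. The parametrix kernels are treated as operators on weighted Hölder spaces, so that neither asymptotics of stable densities nor sharp small time estimates for the parametrix series are needed. For coefficients of class $C_b^q$ we obtain the expansion at every order $M<q/\alpha$, in every dimension. We also show that this threshold cannot be improved.

**Keywords:** symmetric stable processes, parametrix, Euler scheme.

## 1. Introduction

Let $Z$ be a symmetric stable process in $\mathbb R^d$ of index $\alpha\in(0,2)$, and let $X$ solve
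$$X_t=x+\int_0^t b(X_{u-})\,du+\int_0^t f(X_{u-})\,dZ_u .\tag{1.1}$$
Given $T>0$ and $N\ge1$, put $h=T/N$ and $t_n=nh$. The Euler scheme is
$$X^N_0=x,\qquad X^N_{t_{n+1}}=X^N_{t_n}+b(X^N_{t_n})h+f(X^N_{t_n})(Z_{t_{n+1}}-Z_{t_n}).\tag{1.2}$$
The weak error can be measured on test functions, or directly on the transition densities $p$ and $p^N$ of the two processes. We study $p-p^N$.

For Brownian noise, the expansion for smooth test functions is due to Talay and Tubaro [TT90]. Densities were treated by Bally and Talay [BT96] with Malliavin calculus, by Konakov and Mammen [KMa02] with the parametrix method, and later by Guyon [Gu06]. Protter and Talay [PT97] considered Lévy noise, under moment conditions that exclude stable laws.

In the stable case, Konakov and Menozzi [KMe11, Theorem 2.1] expanded $p-p^N$ with a remainder of order $h^M$, all terms having the spatial decay of a stable density. Kelbert, Konakov and Menozzi [KKM15] continued this analysis for equations that are fractional in time. Recent works such as [FM24, JM26] give convergence rates for additive noise and irregular drifts. We know of no other proof of the expansion.

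The proof in [KMe11] has an algebraic part, which compares two parametrix series, and an analytic part. The difficulty lies in the latter, namely Lemma 4.3 and Appendices A–C there. These give pointwise small time bounds on the derivatives of three parametrix series. They rely on Kolokoltsov's two-sided estimates [Ko00], on expansions of stable densities in spherical coordinates, and on contour rotations for Bessel and Whittaker functions.

We keep the algebra, which is due to [KMa02, KMe11], and replace the analytic part by two observations.

* Every kernel involved acts on weighted Hölder spaces, from the left and from the right, with a norm that is integrable in time. This follows by moving finite differences from the frozen density to the function on which it acts.
* In a product of $n$ kernels whose times add up to $t$, one time is at least $t/n$. A crude bound suffices for that factor, and the others act on it as operators.

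The only information needed on stable densities is then an elementary upper bound.

Several ingredients are borrowed. The separation of small and large jumps is classical, see Watanabe [Wa07], Sztonyk [Sz10] and, in a parametrix setting, Huang and Menozzi [HM14]. Differentiation along the diagonal is used in [Ko00, Gu06, KMe11]. Taking the regularity from the longest time interval appears in [BT96, Gu06] and in Bally and Caramellino [BC19]. Knopova, Kulik and Schilling [KKS20] sum parametrix series in operator norm.

The published statement needs a correction to the range of $M$ when $\alpha>1$, and its notation has to be understood as in its proof. Remarks 2.1 and 2.2 explain both points and identify one boundary case that we leave open.

Section 2 contains the assumptions and the theorem. In Section 3 we state two lemmas on kernels and construct the densities. Section 4 proves the theorem and then the lemmas, which completes the argument. Section 5 and the appendices serve only to justify the two remarks.

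## 2. Assumptions and main results

### 2.1. Assumptions and notation

For some $\gamma\in\mathbb R^d$ and a finite symmetric measure $\lambda$ on $S^{d-1}$,
$$\mathbb E\,e^{i\langle\zeta,Z_t\rangle}=\exp\Big(it\langle\gamma,\zeta\rangle-t\int_{S^{d-1}}|\langle\zeta,e\rangle|^\alpha\lambda(de)\Big).$$
Fix an integer $q\ge2$. The standing assumptions are those of [KMe11].

**(A-1)** If $d\ge2$, then $\lambda$ has a $C^q$ density on the sphere. For all $d$, there are $C_1,C_2>0$ with $C_1|\zeta|^\alpha\le\int|\langle\zeta,e\rangle|^\alpha\lambda(de)\le C_2|\zeta|^\alpha$.

**(A-2)** The coefficients $b,f$ belong to $C_b^q$. If $\alpha\le1$, then $B:=b+f\gamma$ vanishes identically.

**(A-3)** There are $\underline c,\overline c>0$ with $\underline c|\zeta|^2\le\langle f(x)\zeta,\zeta\rangle\le\overline c|\zeta|^2$ for all $x,\zeta$.

Constants $C$ may depend on $\alpha,d,q,M,T,\gamma$ and the bounds in these assumptions, but never on $N$ or on the space variables. We put
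$$\rho(v)=(1+|v|)^{-d-\alpha},\qquad \rho_t(v)=t^{-d/\alpha}\rho(t^{-1/\alpha}v).$$
For a kernel $K(t,x,y)$ we also write $K_t$ or $K(t)$. The composition of kernels is $KK'(x,y)=\int K(x,z)K'(z,y)\,dz$.

### 2.2. Generator

The Lévy measure of $Z$ has an even density $\nu$, homogeneous of degree $-d-\alpha$ and of class $C^q$ away from $0$. That of $f(\xi)Z$ has density $\nu_\xi(z)=\nu(f(\xi)^{-1}z)/|\det f(\xi)|$. The assumptions give
$$|\partial_\xi^a\nu_\xi(z)|\le C|z|^{-d-\alpha}\quad(|a|\le q),\qquad \int(1-\cos\langle\zeta,z\rangle)\nu_\xi(z)\,dz\ge C^{-1}|\zeta|^\alpha.\tag{2.1}$$
With $\Delta_z\varphi(x)=\varphi(x+z)+\varphi(x-z)-2\varphi(x)$, the generator frozen at $\xi$ is
$$\widetilde\Phi_\xi\varphi(x)=\langle B(\xi),\nabla\varphi(x)\rangle+\frac12\int\Delta_z\varphi(x)\,\nu_\xi(z)\,dz .$$
These operators commute with one another. We define $\psi_\xi$ by $\widetilde\Phi_\xi e^{i\langle\zeta,\cdot\rangle}=-\psi_\xi(\zeta)e^{i\langle\zeta,\cdot\rangle}$. The generator of (1.1) is $\Phi\varphi(x)=\widetilde\Phi_\xi\varphi(x)|_{\xi=x}$.

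We shall use Dynkin's formula
$$\mathbb E_x\varphi(t,X_t)=\varphi(0,x)+\int_0^t\mathbb E_x\big[(\partial_u+\Phi)\varphi(u,X_u)\big]du.\tag{2.2}$$
By Itô's formula and mollification in space, it holds whenever $\varphi$ and $\partial_u\varphi$ are bounded and continuous, and $\varphi(u,\cdot)$ is bounded in the Hölder space $C_b^\beta$ for some $\beta>\alpha$.

### 2.3. Main results

Let $\widetilde p^{\,\xi}(t,x,\cdot)$ be the density of $x+b(\xi)t+f(\xi)Z_t$, and put $\widetilde p(t,x,y)=\widetilde p^{\,y}(t,x,y)$. Following [KMe11], with all operators acting on $x$, define
$$U_k=(\Phi-\widetilde\Phi^*)^k\widetilde p:=\sum_{j=0}^k\binom kj\Phi^j(-\widetilde\Phi_y)^{k-j}\widetilde p,\qquad V_k=(\widetilde\Phi_*-\widetilde\Phi^*)^k\widetilde p:=(\widetilde\Phi_\xi-\widetilde\Phi_y)^k\widetilde p\,\big|_{\xi=x}.$$
The two parametrix kernels are
$$H=U_1=V_1,\qquad H_N(t)=h^{-1}\big(p^N_h\,\widetilde p_{t-h}-\widetilde p_t\big),\quad\text{where } p^N_h(x,y)=\widetilde p^{\,x}(h,x,y).$$
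Since $\partial_t\widetilde p=\widetilde\Phi_y\widetilde p$, we have
$$U_{k+1}=(\Phi-\partial_t)^kH.\tag{2.3}$$

At time $0$, the densities $p,p^N,\widetilde p$ equal the Dirac kernel $\delta$, whereas $H,H_N,U_k,V_k$ are set equal to $0$. The time convolutions are
$$(K\otimes K')_t=\int_0^tK_uK'_{t-u}\,du,\qquad (K\otimes_NK')_{t_n}=h\sum_{j=0}^nK_{t_j}K'_{t_n-t_j}.$$
When $K'_0=0$, the second one is the discrete convolution of [KMe11]. It is associative, and its unit $\mathbf 1$ equals $h^{-1}\delta$ at time $0$ and vanishes afterwards. The inverses of $\mathbf 1-H$ and $\mathbf 1-H_N$ are
$$S=\sum_{r\ge0}H^{\otimes_Nr},\qquad S_N=\sum_{r\ge0}H_N^{\otimes_Nr},$$
and these sums are finite at each grid time.

Put $p^d=\widetilde p\otimes_NS$. We shall see that $p^N=\widetilde p\otimes_NS_N$. The operators are applied to these two series through their first factor:
$$(\Phi-\widetilde\Phi^*)^kp^d:=U_k\otimes_NS,\qquad(\widetilde\Phi_*-\widetilde\Phi^*)^kp^N:=V_k\otimes_NS_N.\tag{2.4}$$

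**Theorem 2.1.** *Assume (A-1)–(A-3), and let $M\ge1$ be an integer with $\alpha M<q$. Then (1.1) and (1.2) have continuous transition densities, and*
$$\begin{aligned}(p-p^N)(T,x,y)={}&\sum_{l=1}^{M-1}\frac{h^l}{(l+1)!}\big[p\otimes_N(\Phi-\widetilde\Phi^*)^{l+1}p^d\big](T,x,y)\\&-\sum_{k=1}^{M-1}\frac{h^k}{(k+1)!}\big[p^d\otimes_N(\widetilde\Phi_*-\widetilde\Phi^*)^{k+1}p^N\big](T,x,y)+h^MR_M(T,x,y).\end{aligned}\tag{2.5}$$
*The remainder $R_M$ and each of the brackets are bounded in absolute value by $C/(1+|y-x|^{d+\alpha})$.*

**Remark 2.1 (range of $M$).** In [KMe11] the result is stated for $M\le q-(d+4)$. For $\alpha\le1$, our range is strictly larger. For $\alpha>1$, it contains all the published cases except those with $\alpha M\ge q$, which require $M>d+4$.

A restriction of this kind is necessary. With constants depending only on the bounds in the assumptions, as in [KMe11], the statement is false if $\alpha M>q$, and also if $\alpha M=q$ with $q$ odd (Proposition 5.1). One such case in the published range is $d=1$, $\alpha=3/2$, $q=16$, $M=11$. We do not decide the remaining case, $\alpha M=q$ with $q$ even.

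**Remark 2.2 (meaning of the brackets).** The series in (2.4) are the ones that the proofs of Lemmas 4.1 and 4.2 of [KMe11] produce and then write in the form of the left-hand sides. In them, $\widetilde\Phi^*$ is frozen at the end point of the factor $\widetilde p$.

One could instead apply the operators to the summed kernels $p^d,p^N$ and freeze $\widetilde\Phi^*$ at the terminal point $y$. With that reading, the published statement is true for $M\le2$ and false for every $M\ge3$, even for smooth coefficients (Proposition 5.2).

## 3. Existence of the densities and parametrix expansions

### 3.1. Controls on the kernels

Since $\alpha M<q$, we can fix $\theta\in(0,1\wedge\alpha)$ such that
$$\beta:=\alpha+2\theta\le2,\qquad M\beta+\theta\le q .$$
Put $\omega=\theta/\alpha\in(0,1)$. For $s\ge0$, let $|\varphi|_s(a)$ be the $C^s$ norm of $\varphi$ on the unit ball centred at $a$. This is the Hölder norm when $s$ is not an integer. For a function on $\mathbb R^d\times\mathbb R^d$, set
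$$\|\varphi\|_s=\sup_{x,y}\frac{|\varphi|_s(x,y)}{\rho(x-y)}.$$

**Definition.** Let $0\le j\le M$. A family $(K_t)$, indexed by $(0,T]$ or by $\{t_1,\dots,t_N\}$, belongs to $\mathcal K_j$ if, for some $C$ and $\kappa\ge0$ independent of $N$,
$$\|K_t\|_{(M-j)\beta}\le Ct^{-\kappa},\tag{3.1}$$
$$\|K_t\varphi\|_{(i-j)\beta}+\|\varphi K_t\|_{(i-j)\beta}\le Ct^{\omega-1}\|\varphi\|_{i\beta},\qquad i=j,\dots,M.\tag{3.2}$$

Thus an element of $\mathcal K_j$ loses $j\beta$ derivatives. The classes increase with $j$, and each of their elements satisfies $|K(T,x,y)|\le C\rho(x-y)$. The value of $\kappa$ is irrelevant, which is why no sharp estimate is needed.

To handle $H$ and $H_N$ together, we interpolate between two frozen densities. For $\tau\in[0,1]$, let
$$g^\tau_t(\xi,\eta;v)=\frac1{(2\pi)^d}\int\exp\big(i\langle\zeta,v\rangle-t\tau\psi_\xi(\zeta)-t(1-\tau)\psi_\eta(\zeta)\big)\,d\zeta.\tag{3.3}$$
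On a function $F(\xi,\eta;v)$, the operators $\widetilde\Phi_\xi$ and $\widetilde\Phi_\eta$ act in the variable $v$. We write $[F](x,y)=F(x,y;x-y)$ and
$$V_k^\tau=\big[(\widetilde\Phi_\xi-\widetilde\Phi_\eta)^kg^\tau\big].$$
Then $\widetilde p=[g^0]$ and $V_k=V_k^0$.

The next two lemmas are proved in Section 4.2.

**Lemma 3.1 (Frozen kernels).** *We have $\widetilde p\in\mathcal K_0$. For $0\le j\le M$, the kernels $U_{j+1}$ and $V^\tau_{j+1}$ belong to $\mathcal K_j$, uniformly in $\tau$. Moreover,*
$$\int|H(t,x,y)|\,dy\le Ct^{\omega-1},\qquad\int|\widetilde p(t,x,y)-\widetilde p^{\,x}(t,x,y)|\,dy\le Ct^\omega.\tag{3.4}$$

**Lemma 3.2 (Convolutions).** *For both $\otimes$ and $\otimes_N$, and for families vanishing at time $0$, the following hold.*

*(i) If $K\in\mathcal K_i$, $K'\in\mathcal K_j$ and $i+j\le M$, then their convolution belongs to $\mathcal K_{i+j}$.*

*(ii) If $K\in\mathcal K_0$, then the sum of its convolution powers of order $n\ge1$ converges and belongs to $\mathcal K_0$.*

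A value $\delta$ or $h^{-1}\delta$ at time $0$ only adds to $K\otimes_NK'$ a bounded multiple of the other factor. So (i) also applies to such families.

### 3.2. Stable driven equation

**Proposition 3.1.** *The solution of (1.1) has a transition density $p\in\mathcal K_0$, and $p=\widetilde p+p\otimes H$.*

*Proof.* Let $P_t\varphi(x)=\mathbb E_x\varphi(X_t)$ for $\varphi\in C_b(\mathbb R^d)$. Applying (2.2) to $(u,z)\mapsto\widetilde p_{t-u}\varphi(z)$ on $[0,t-\varepsilon]$ gives
$$P_{t-\varepsilon}\widetilde p_\varepsilon\varphi=\widetilde p_t\varphi+\int_0^{t-\varepsilon}P_uH_{t-u}\varphi\,du.$$
By (3.4), $\widetilde p_\varepsilon\varphi\to\varphi$ boundedly and locally uniformly as $\varepsilon\to0$, and the integral converges. Hence $P=\widetilde p+P\otimes H$ as operators on $C_b$.

After $n$ iterations, the remainder $P\otimes H^{\otimes n}$ has norm at most $C^n/\Gamma(1+n\omega)$, again by (3.4). So $P_t$ has the kernel $p=\sum_{r\ge0}\widetilde p\otimes H^{\otimes r}$. By Lemmas 3.1 and 3.2, this kernel belongs to $\mathcal K_0$ and satisfies the stated equation. $\square$

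### 3.3. Euler scheme

**Proposition 3.2.** *The scheme has the transition density $p^N=\widetilde p\otimes_NS_N$. For $0\le m\le M$ and every grid time $t>0$,*
$$H_N(t)=\sum_{k=0}^{m-1}\frac{h^k}{(k+1)!}V_{k+1}(t)+\frac{h^m}{m!}\int_0^1(1-\sigma)^m\,V_{m+1}^{\sigma h/t}(t)\,d\sigma.\tag{3.5}$$
*The families $H_N,S,S_N,p^d,p^N$ belong to $\mathcal K_0$.*

*Proof.* The density after $n$ steps is $(p^N_h)^n$. The sum
$$(p^N\otimes_NH_N)_{t_n}=\sum_{j=0}^{n-1}\big(p^N_{t_{j+1}}\widetilde p_{t_n-t_{j+1}}-p^N_{t_j}\widetilde p_{t_n-t_j}\big)$$
telescopes to $p^N_{t_n}-\widetilde p_{t_n}$. Thus $p^N\otimes_N(\mathbf 1-H_N)=\widetilde p$, which is the first assertion.

By (3.3), the function $u\mapsto[g_t^{u/t}]$ equals $\widetilde p_t$ at $u=0$ and $p^N_h\widetilde p_{t-h}$ at $u=h$. Its $k$-th derivative is $V_k^{u/t}(t)$. So (3.5) is Taylor's formula.

The case $m=0$ and Lemma 3.1 give $H_N\in\mathcal K_0$. Lemma 3.2 then applies to the other four families. $\square$

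## 4. Proof of the main results

### 4.1. Proof of Theorem 2.1

Proposition 3.1 and the definition of $p^d$ give, on the grid,
$$p\otimes_N(\mathbf 1-H)=\widetilde p+(p\otimes H-p\otimes_NH),\qquad p^d\otimes_N(\mathbf 1-H_N)=\widetilde p-p^d\otimes_N(H_N-H).$$
Convolving on the right with $S$ and $S_N$ respectively, we get
$$p-p^d=(p\otimes H-p\otimes_NH)\otimes_NS,\qquad p^d-p^N=-p^d\otimes_N(H_N-H)\otimes_NS_N.\tag{4.1}$$
Formula (3.5) expands $H_N-H$. It remains to expand $p\otimes H-p\otimes_NH$.

Fix $x,y$ and a grid time $t>0$. For $0\le u<t$, put
$$\vartheta(u)=(p_uH_{t-u})(x,y)=\mathbb E_xH(t-u,X_u,y).$$
By (3.1), the kernels $U_1,\dots,U_M$ are of class $C_b^\beta$ at positive times. Hence (2.2) and (2.3) give
$$\vartheta^{(l)}(u)=\big(p_u\,U_{l+1}(t-u)\big)(x,y),\qquad l\le M.$$
These derivatives are bounded on $[0,t/2]$. On $[t/2,t)$ they are $O((t-u)^{\omega-1})$, by (3.2) with $\varphi=p_u$. We may therefore integrate Taylor's formula over every cell, including the last:
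$$\int_{t_j}^{t_{j+1}}\big(\vartheta(u)-\vartheta(t_j)\big)du=\sum_{l=1}^{M-1}\frac{h^{l+1}}{(l+1)!}\vartheta^{(l)}(t_j)+\int_{t_j}^{t_{j+1}}\frac{(t_{j+1}-u)^M}{M!}\vartheta^{(M)}(u)\,du.$$
Let $w(u)=h^{-M}(t_{j+1}-u)^M/M!$ on $[t_j,t_{j+1})$. Since $0\le w\le1$, the family $wp=(w(u)p_u)_u$ belongs to $\mathcal K_0$. Summing over $j$ gives
$$p\otimes H-p\otimes_NH=\sum_{l=1}^{M-1}\frac{h^l}{(l+1)!}\,p\otimes_NU_{l+1}+h^M(wp)\otimes U_{M+1}.\tag{4.2}$$

Insert (4.2), and (3.5) with $m=M$, into (4.1). This yields (2.5) with
$$R_M=\big((wp)\otimes U_{M+1}\big)\otimes_NS-p^d\otimes_N\overline V\otimes_NS_N,\qquad\overline V(t)=\int_0^1\frac{(1-\sigma)^M}{M!}V_{M+1}^{\sigma h/t}(t)\,d\sigma.$$
Each bracket in (2.5), and each of the two terms of $R_M$, is a convolution of one element of $\mathcal K_M$ with two elements of $\mathcal K_0$. By Lemma 3.2 it belongs to $\mathcal K_M$, so it is bounded at time $T$ by $C\rho(x-y)$. $\square$

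### 4.2. Proofs of the technical lemmas

We use two elementary facts. First, let $\mathsf m$ be a positive measure of mass at most $A$ whose restriction to $\{|z|>1\}$ has a density at most $A\rho$. Then
$$\int\rho(x\pm z)\,\mathsf m(dz)\le CA\rho(x).\tag{4.3}$$
Indeed, $\rho(x\pm z)\le C\rho(x)$ if $|z|\le1\vee\frac{|x|}2$, and $\rho(z)\le C\rho(x)$ otherwise. For $t\le T$, this applies to the densities $\rho$ and $\rho_t$ with $A=C$. Since $\theta<\alpha$, it also applies to $(1\wedge|z|)^\theta\rho_t(z)$ with $A=Ct^\omega$.

Second, Hölder norms satisfy, for $|z|\le1$ and $0<s'\le1$,
$$|\varphi\varphi'|_s\le C|\varphi|_s|\varphi'|_s,\qquad|\varphi(\cdot+z)-\varphi|_s(a)\le C|z|^{s'}\sup_{|a'-a|\le2}|\varphi|_{s+s'}(a').\tag{4.4}$$
The supremum is harmless, because a bounded shift changes $\rho$ by a bounded factor.

**Proof of Lemma 3.2.** Let $K^l\in\mathcal K_{j_l}$ for $1\le l\le n$, with $j=\sum j_l\le M$. Consider
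$$\Pi=K^1_{u_1}\cdots K^n_{u_n},\qquad u_l>0,\quad u_1+\dots+u_n=t.$$
The product is associative by (3.1) and (4.3). Choose $m$ with $u_m\ge t/n$. Bound $K^m_{u_m}$ by (3.1), then multiply it by the other factors one at a time, using (3.2). This gives
$$\|\Pi\|_{(M-j)\beta}\le C^n(t/n)^{-\kappa}\prod_{l\ne m}u_l^{\omega-1}.$$
Using (3.2) for all the factors gives
$$\|\Pi\varphi\|_{(i-j)\beta}+\|\varphi\Pi\|_{(i-j)\beta}\le C^n(t/n)^{\omega-1}\|\varphi\|_{i\beta}\prod_{l\ne m}u_l^{\omega-1}.$$

For any $\mu>0$ we have $1\le e^{\mu T}\prod_{l\ne m}e^{-\mu u_l}$. By monotonicity,
$$h\sum_{k\ge1}t_k^{\omega-1}e^{-\mu t_k}\le\int_0^\infty u^{\omega-1}e^{-\mu u}du=\Gamma(\omega)\mu^{-\omega}.$$
Now integrate, or sum, over $(u_l)_{l\ne m}$, and add over the $n$ choices of $m$. The convolution of the $K^l$ then satisfies (3.1) and (3.2) with the constant
$$C^nn^{\kappa+2}e^{\mu T}\big(\Gamma(\omega)\mu^{-\omega}\big)^{n-1}.$$
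Taking $n=2$ proves (i). For $\mu$ large these constants are summable in $n$, which proves (ii). $\square$

**Proof of Lemma 3.1.**

*Step 1: the frozen density.* Call $F_t(\xi,\eta;v)$ an *amplitude* if, for every multi-index $a$,
$$\|\partial_v^aF_t(\cdot,\cdot;v)\|_{C_b^q(\mathbb R^{2d})}\le C_a\,t^{-|a|/\alpha}\rho_t(v),\qquad0<t\le T.\tag{4.5}$$
We claim that $t\widetilde\Phi_\xi$ and $t\widetilde\Phi_\eta$ preserve amplitudes, and that $g^\tau$ is an amplitude uniformly in $\tau$.

The substitution $v=t^{1/\alpha}v'$ turns $t\widetilde\Phi_\xi$ into $\widetilde\Phi_\xi$ with $B$ replaced by $t^{1-1/\alpha}B$. This drift stays bounded in $C_b^q$ by (A-2). So we may take $t=1$.

For $|a|\le q$, the operator $\partial_\xi^a\widetilde\Phi_\xi$ preserves the class of smooth functions all of whose derivatives are $O(\rho)$. This follows from (2.1), with Taylor's formula for $|z|\le1$ and (4.3) for $|z|>1$. The first claim follows by Leibniz's rule.

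By (3.3), a derivative of $g_1^\tau$ in $(\xi,\eta)$ of order at most $q$ is a polynomial in the operators $\partial^a_\xi\widetilde\Phi_\xi$ and $\partial^a_\eta\widetilde\Phi_\eta$, applied to $g_1^\tau$. So the second claim reduces to $|\partial_v^ag_1^\tau|\le C_a\rho$.

Let $\bar\nu$ be the restriction of $\tau\nu_\xi+(1-\tau)\nu_\eta$ to $\{|z|>1\}$. Separating these jumps, we write
$$g_1^\tau=g'*\pi,\qquad\pi=e^{-\int\bar\nu}\sum_{n\ge0}\frac{\bar\nu^{*n}}{n!}.$$
The characteristic exponent of $g'$ involves only the drift and bounded jumps. It is therefore smooth, with derivatives of polynomial growth, and by (2.1) its real part is at least $C^{-1}|\zeta|^\alpha-C$. Hence $g'$ stays in a bounded subset of the Schwartz space. By (4.3), $\rho*\bar\nu^{*n}\le C^n\rho$. We conclude that $|\partial^a_vg_1^\tau|\le C_a\,\rho*\pi\le C_ae^C\rho$.

*Step 2: reduction to the left action.* Let $\Lambda$ be any product of the operators $\widetilde\Phi_\xi,\widetilde\Phi_\eta$. Since $\rho_t\le Ct^{-d/\alpha}\rho$, Step 1 gives $\|[\Lambda g_t^\tau]\|_q\le Ct^{-\kappa}$. This proves (3.1) for these kernels.

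Exchanging $x$ and $y$ preserves our norms. It replaces $F(\xi,\eta;v)$ by $F(\eta,\xi;-v)$. For $F=\Lambda g^\tau$, this amounts to exchanging $\xi$ and $\eta$ in $\Lambda$ and replacing $(\tau,B)$ by $(1-\tau,-B)$. So in Steps 3 and 4 it suffices to estimate the left action
$$([F]\varphi)(x,y)=\int F(x,x-v;v)\,\varphi(x-v,y)\,dv.\tag{4.6}$$

*Step 3: kernels without loss.* Let $s\le M\beta$. For $F=g_t^\tau$, the integrand in (4.6) has local $C^s$ norm at most $C\rho_t(v)\rho(x-v-y)\|\varphi\|_s$. By (4.3), $[g^\tau]\in\mathcal K_0$, and in particular $\widetilde p\in\mathcal K_0$.

From now on, let $F=(\widetilde\Phi_\xi-\widetilde\Phi_\eta)g_t^\tau$. Then $tF$ is an amplitude, and $F$ has two cancellations:
$$F(\xi,\xi;v)=0,\qquad\int F(\xi,\eta;v)\,dv=0.\tag{4.7}$$
By the first one and (4.4), the function $x\mapsto F(x,x-v;v)$ has $C_b^{q-\theta}$ norm at most $Ct^{-1}(1\wedge|v|)^\theta\rho_t(v)$. Since $s\le q-\theta$, (4.3) gives $\|[F]\varphi\|_s\le Ct^{\omega-1}\|\varphi\|_s$. So $V_1^\tau\in\mathcal K_0$.

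Integrating the same bound in $v$ gives the first estimate in (3.4). The second follows from $|g^0_t(x,x-v;v)-g_t^0(x,x;v)|\le C(1\wedge|v|)^\theta\rho_t(v)$.

*Step 4: moving the frozen generators.* Write $\widetilde\Phi_\xi=\int c(\xi,z)D_z\,\mathsf m(dz)$, where
$$D_z=\frac{\Delta_z}{(1\wedge|z|)^{\alpha+\theta}},\qquad\mathsf m(dz)=\frac{(1\wedge|z|)^{\alpha+\theta}}{|z|^{d+\alpha}}dz,\qquad c(\xi,z)=\tfrac12|z|^{d+\alpha}\nu_\xi(z).$$
If $\alpha>1$, we include the drift by adjoining $d$ extra points of unit mass, at which $D_z=\partial_l$ and $c=B_l$ for $l=1,\dots,d$. The measure $\mathsf m$ is finite, and $c(\cdot,z)$ is bounded in $C_b^q$.

Let $D_z$ act on either variable of a family of kernels $W_z$. Then
$$\Big\|\int D_zW_z\,\mathsf m(dz)\Big\|_s\le C\sup_z\|W_z\|_{s+\alpha+\theta}.\tag{4.8}$$
For $|z|\le1$, apply (4.4) twice with $s'=(\alpha+\theta)/2$. For $|z|>1$, apply (4.3). The drift terms cost one derivative, and they occur only if $\alpha>1$. The same proof works when $W_z$ has a further variable $\xi$, which enters the local Hölder norm but not the weight.

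Now let $\Lambda$ be a product of $j$ operators $\widetilde\Phi_\xi$ or $\widetilde\Phi_\eta$, where $1\le j\le i\le M$, and put $s=(i-j)\beta$. In an integral of the form $\int G(x-v;v)\,dv$, applying $D_z$ to the second argument of $G$ has the same effect as applying it to the first. This is a change of variable, or an integration by parts for the drift terms. Hence
$$([\Lambda F]\varphi)(x,y)=\int W(x,x-v,y;v)\,dv,$$
where
$$W(\xi,\eta,y;v)=\int D_{z_1}\cdots D_{z_j}\big\{c_1\cdots c_j\,F(\xi,\eta;v)\,\varphi(\eta,y)\big\}\,\mathsf m(dz_1)\cdots\mathsf m(dz_j).$$
Here the $D_{z_l}$ act on $\eta$, and $c_l$ is $c(\xi,z_l)$ or $c(\eta,z_l)$ according to the $l$-th factor of $\Lambda$.

We have $s+\theta+j(\alpha+\theta)\le i\beta\le q$. So $j$ applications of (4.8), with the weight $\rho(\eta-y)$, give
$$\|W(\cdot\,;v)\|_{s+\theta}\le Ct^{-1}\rho_t(v)\|\varphi\|_{i\beta}.$$
The second cancellation in (4.7) shows that $\int W(x,x,y;v)\,dv=0$. Subtracting this integral and using (4.4), we obtain
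$$\big|[\Lambda F]\varphi\big|_s(x,y)\le\frac Ct\|\varphi\|_{i\beta}\int(1\wedge|v|)^\theta\rho_t(v)\big(\rho(x-v-y)+\rho(x-y)\big)dv.$$
By (4.3), the right-hand side is at most $Ct^{\omega-1}\|\varphi\|_{i\beta}\,\rho(x-y)$. Thus $[\Lambda F]\in\mathcal K_j$.

In particular $V_{j+1}^\tau\in\mathcal K_j$. Taking $\tau=0$ and $\Lambda=\widetilde\Phi_\eta^{\,j}$ also gives $\partial_t^jH\in\mathcal K_j$.

*Step 5: the generator $\Phi$.* By (4.8), both $\Phi$ and its formal adjoint ${}^t\Phi$ are bounded from $\|\cdot\|_{s+\beta}$ to $\|\cdot\|_s$ when $s+\beta\le q$. For $K\in\mathcal K_j$ with $j<M$, we have
$$(\Phi K_t)\varphi=\Phi(K_t\varphi),\qquad\varphi(\Phi K_t)=({}^t\Phi\varphi)K_t,$$
where ${}^t\Phi$ acts on the second variable of $\varphi$. Hence $\Phi K\in\mathcal K_{j+1}$.

By (2.3), $U_{j+1}$ is a linear combination of the kernels $\Phi^{j-l}\partial_t^lH$ with $0\le l\le j$. It therefore belongs to $\mathcal K_j$. $\square$

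## 5. Complements and conclusion

In the proof, each power of $h$ costs slightly more than $\alpha$ derivatives, and the dimension plays no role. The same ratio between regularity and rate appears, for rates up to one and smooth test functions, in Mikulevičius and Zhang [MZ10]. The next result shows that this cost is necessary.

**Proposition 5.1.** *Let $q>d+4$. Suppose that $\alpha M>q$, or that $\alpha M=q$ and $q$ is odd. Take $T=1$, $b=0$ and $Z$ rotationally invariant. There are smooth coefficients $f_N$, satisfying (A-2) and (A-3) with bounds independent of $N$, for which the remainder in (2.5) satisfies $\sup_x|R_M(1,x,0)|/\rho(x)\to\infty$ as $N\to\infty$.*

We also determine what happens under the other reading described in Remark 2.2.

**Proposition 5.2.** *In (2.5), replace (2.4) by the direct action of the operators on $p^d$ and $p^N$, with $\widetilde\Phi^*$ frozen at the terminal point $y$.*

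*(i) If $\alpha M<q$, the brackets are still bounded by $C\rho(x-y)$.*

*(ii) The bound on $R_M$ still holds for $M=1$. It holds for $M=2$ if $3\alpha<q$, and in particular if $q\ge d+6$.*

*(iii) There are $C_b^\infty$ coefficients for which the bound on $R_M$ fails for every $M\ge3$.*

Both counterexamples use the same model. Let $\mathbb Ee^{i\langle\zeta,Z_t\rangle}=e^{-t|\zeta|^\alpha}$, and denote by $L$ the generator of $Z$ and by $G_t$ its density. Take $b=0$ and $f=(1+\chi)^{1/\alpha}I_d$ for a small scalar function $\chi$. Then
$$\Phi=(1+\chi)L,\qquad\widetilde\Phi_\xi-\widetilde\Phi_\eta=(\chi(\xi)-\chi(\eta))L,\qquad\widetilde p(t,x,y)=G_{t(1+\chi(y))}(x-y).\tag{5.1}$$

## Appendix A. Proof of Proposition 5.1

In (5.1), take
$$\chi(x)=\sum_{1\le n\le N^{1/\alpha}}a_n\cos(nx_1),\qquad a_n\ge0,\quad\varepsilon:=\sum a_n=o(1/N).$$
Dilate time by $N$ and space by $N^{1/\alpha}$. This does not change the integral in $x$, at $y=0$, of any term of (2.5), its power of $h$ included. The time step is now $1$ and the horizon is $N$. The $n$-th cosine is an eigenfunction of $-L$ with eigenvalue $\mu_n=n^\alpha/N\in[1/N,1]$, and every derivative of $\chi$ is $O(\varepsilon)$.

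We measure kernels in the submultiplicative norm $\sup_y\int|K(x,y)|\,dx$. As there is no drift, (4.5) holds for all $t>0$ with constants independent of the horizon. Together with (5.1) and (3.5), it gives the following bounds.

* The norm of $H_t$ is $O(\varepsilon(t\wedge1)^{\omega-1})$.
* For $t\ge1$, the norm of $V_k^\tau$ is $O(\varepsilon^k)$, and that of $H_N-H$ is $O(\varepsilon^2)$.
* For $t\ge1$, all $x$-derivatives of $\partial_t^lH$ have norm $O(\varepsilon)$. The operator $\Phi$ preserves this property, so $U_k$ has norm $O(\varepsilon)$.

By (5.1),
$$\int\widetilde p(t,x,y)\,dx=1,\qquad\int H(t,x,0)\,dx=-\sum_na_n\mu_ne^{-t(1+\varepsilon)\mu_n}.$$
Also $|\int\Phi\varphi|=|\int\varphi\,L\chi|\le\varepsilon\int|\varphi|$. Hence (2.3) gives, for $t\ge1$,
$$\int U_k(t,x,0)\,dx=-\sum_na_n\mu_n^ke^{-t\mu_n}+O(\varepsilon^2).$$

Expand all the series in (2.5). The products containing at least two factors other than $\widetilde p$ contribute $O(N^2\varepsilon^2)$ in total, and so does the whole second sum. Returning to the original variables, we find
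$$N^{-M}\int R_M(1,x,0)\,dx=-\sum_na_n\Big(1-e^{-N\mu_n}-\sum_{t=1}^Ne^{-t\mu_n}\sum_{k=1}^M\frac{\mu_n^k}{k!}\Big)+O(N^2\varepsilon^2).$$
The parenthesis equals
$$\frac{1-e^{-N\mu_n}}{e^{\mu_n}-1}\sum_{k>M}\frac{\mu_n^k}{k!}\ \ge\ C^{-1}\mu_n^M.$$
Therefore
$$\Big|\int R_M(1,x,0)\,dx\Big|\ge C^{-1}\sum_na_nn^{\alpha M}-CN^{M+2}\varepsilon^2.\tag{A.1}$$

If $\alpha M>q$, keep the single frequency $n=\lfloor N^{1/\alpha}\rfloor$, with $a_n=n^{-q}$. Then $\chi$ is bounded in $C_b^q$. The first term in (A.1) is of order $N^{M-q/\alpha}$, which tends to infinity. The second is negligible in comparison, because $q>2\alpha$.

If $\alpha M=q$ is odd, take $a_n=n^{-q-1}$ for $N^{0.9/\alpha}\le n\le N^{1/\alpha}$, and $a_n=0$ otherwise. The partial sums of $\sum n^{-1}\sin(nx_1)$ are uniformly bounded, so $\chi$ is again bounded in $C_b^q$. The first term in (A.1) is of order $\log N$. The second is $O(N^{2-0.8M})$, which tends to $0$ because $M=q/\alpha>3$.

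Since $\rho$ is integrable, the proposition follows in both cases. $\square$

## Appendix B. Proof of Proposition 5.2

Put $\widetilde\Phi_*^k\varphi(x)=\widetilde\Phi_\xi^k\varphi(x)|_{\xi=x}$ and $\Psi_k=\Phi^k-\widetilde\Phi_*^k$. Operators are applied to a family at positive times only, the result being $0$ at time $0$. Powers of a difference are expanded binomially, as in the definition of $U_k$.

Under the two readings, the coefficients of $h^{k-1}/k!$ in (2.5) are
$$E_k=p\otimes_NU_k\otimes_NS-p^d\otimes_NV_k\otimes_NS_N,$$
$$\overline E_k=p\otimes_N\big((\Phi-\widetilde\Phi_\eta)^kp^d\big)-p^d\otimes_N\big((\widetilde\Phi_*-\widetilde\Phi_\eta)^kp^N\big).$$
Here $\eta$ is a parameter, which is set equal to $y$ at the end.

**(i)** The argument of Step 5 shows that $\widetilde\Phi_\eta$ maps $\mathcal K_j$ into $\mathcal K_{j+1}$, uniformly in $\eta$, and that $\widetilde\Phi_*^k$ maps $\mathcal K_j$ into $\mathcal K_{j+k}$. Lemma 3.2 then gives the bounds.

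**(ii)** For $M=1$ the two readings coincide. For $M=2$, use the classes constructed with $M=3$. By (4.1), together with (3.5) and (4.2) at order one, the families
$$p-p^d,\qquad p^d-p^N,\qquad S-S_N=S\otimes_N(H-H_N)\otimes_NS_N\tag{B.1}$$
belong to $h\mathcal K_1$.

For any of our operators $D$, the identity $p^d=\widetilde p\otimes_NS$ gives
$$Dp^d=(D\widetilde p)\otimes_NS+h\,DS.\tag{B.2}$$
Moreover, $(\Phi-\widetilde\Phi_\eta)^2-(\widetilde\Phi_*-\widetilde\Phi_\eta)^2=\Psi_2$, so that $U_2-V_2=\Psi_2\widetilde p$.

In the second terms of $E_2$ and $\overline E_2$, replace $(p^d,p^N,S_N)$ by $(p,p^d,S)$, and call $r$ the resulting error in $\overline E_2-E_2$. By (B.1), $r\in h\mathcal K_3$. By (B.2),
$$\overline E_2-E_2=h\,p\otimes_N\Psi_2S+r.\tag{B.3}$$
At time $T$ this is bounded by $Ch\rho(x-y)$, so the assertion follows from Theorem 2.1.

**(iii)** In (5.1), take $\chi=\varepsilon\cos x_1$. Then $q$ is arbitrary, and all the classes $\mathcal K_j$ are available.

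The third powers of the two operators differ by $\Psi_3-3\Psi_2\widetilde\Phi_\eta$. Hence $U_3-V_3=\Psi_3\widetilde p-3\Psi_2(\Phi\widetilde p-H)$. Make the same replacement as in (ii), and use (B.2) and $H\otimes_NS=S-\mathbf 1$. This gives
$$\overline E_3-E_3=3\,p\otimes_N\Psi_2\big((\Phi-\widetilde\Phi_\eta)p^d-S\big)+O(h).$$
Here and below, $O(\cdot)$ refers to the constants in some class $\mathcal K_j$, uniformly for small $\varepsilon$. With (B.3), we see that the two expansions for $M=3$ differ by
$$\frac{h^2}2\,p\otimes_N\Psi_2(\Phi-\widetilde\Phi_\eta)p^d+\frac h2r+O(h^3).\tag{B.4}$$

By (5.1), each factor $\widetilde\Phi_\xi-\widetilde\Phi_\eta$ contributes a factor $\varepsilon$ to the estimates of Section 4.2. The families (B.1) are therefore $O(\varepsilon h)$, and $r=O(\varepsilon^3h)$. Also $g^0_t-G_t$ is $\varepsilon$ times an amplitude, so $p$ and $p^d$ both equal $G_t(x-y)+O(\varepsilon)$. Finally,
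$$\Psi_2=(1+\chi)(L\chi-\chi L)L,$$
where $\chi$ acts by multiplication.

Choose $\eta=y$ with $y_1=\pi/2$, so that $\Phi-\widetilde\Phi_y=\chi L$. The function $\chi$ is an eigenfunction of $L$ with eigenvalue $-1$. Hence
$$\int(L\chi-\chi L)L\,\chi\,LG_t(x-y)\,dx=-\int\chi(x)^2\,LG_t(x-y)\,dx=-\varepsilon^2\,2^{\alpha-1}e^{-2^\alpha t}.$$
The integral in $x$ of (B.4), at time $T$, is thus
$$-2^{\alpha-2}\varepsilon^2h^2\cdot h\sum_{n=1}^Ne^{-2^\alpha t_n}+O(\varepsilon^3h^2+h^3).$$
For a small fixed $\varepsilon>0$, this is not $O(h^3)$. Since Theorem 2.1 holds under (2.4), the other reading fails for $M=3$. By (i), the additional terms for $M>3$ are $O(h^3)$, so it fails for those $M$ too. $\square$
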